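# Strong consistency of the Good–Turing estimator by averaging hold-out errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wagner, Viswanath and Kulkarni proved that the Good–Turing estimator is strongly consistent in $\ell^1$ in the rare-events regime. We give a one-page proof from first principles. For every sample, the Good–Turing error is close to an average of hold-out errors, and each hold-out error is conditionally a centered binomial proportion. The only fluctuation estimate needed is the fourth moment of a binomial variable. The same argument extends the theorem from symbol probabilities $O(1/n)$ to $o(1/\sqrt n)$, and we show that this scale is optimal.

## 1. The theorem

For each $n$, let $X_1,\dots,X_n$ be i.i.d. with law $P_n$ on an alphabet $\Omega_n$, and write $p_n(x)=P_n(\{x\})$. The alphabet may be uncountable, and $P_n$ may have a continuous part. We make the usual convention that equality of symbols is a measurable relation. Nothing is assumed about the dependence between the samples for different $n$.

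Let $N(x)$ be the number of occurrences of $x$ in the sample. For $k\ge0$, the total probability of the symbols seen $k$ times and its Good–Turing estimate [4] are

$$
\xi^n_k=P_n\{x:N(x)=k\},\qquad
\zeta^n_k=\frac{k+1}{n}\,\bigl|\{x:N(x)=k+1\}\bigr|.
$$

Both $\xi^n$ and $\zeta^n$ are probability vectors supported in $\{0,\dots,n\}$. Put

$$
D_n=\sum_{k=0}^n|\xi^n_k-\zeta^n_k| .
$$

**Theorem 1** (Wagner, Viswanath and Kulkarni [1]). *If $np_n(X_1)$ converges in distribution to a probability law $Q$ on $[0,\infty)$, then $D_n\to0$ almost surely.*

We use the hypothesis only through tightness:

$$
\lim_{M\to\infty}\ \limsup_{n\to\infty}\ P_n\{x:p_n(x)>M/n\}=0. \tag{1}
$$

## 2. Previous proofs and what is new

**Previous proofs.** The proof in [1] shows separately that $\xi^n$ and $\zeta^n$ converge to the same Poisson mixture. It has five ingredients:

1. It computes both expectations, treating the continuous part separately.
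2. It finds their limits by Skorokhod representation.
3. It cuts the alphabet at probability $n^{-3/4}$ and controls the heavy symbols by a binomial large-deviation estimate.
4. It applies a martingale concentration inequality to $\zeta^n_k$ and to the light part of $\xi^n_k$.
5. It passes to $\ell^1$ convergence by Scheffé's theorem.

The later treatments [2, 3] also go through the Poisson limit.

A second route starts from McAllester and Schapire [5], whose bounds were sharpened by Drukh and Mansour [6]. On countable alphabets, their distribution-free confidence intervals imply that $\xi_k^n-\zeta_k^n\to0$ almost surely for each fixed $k$. This avoids the Poisson limit. However, the proof in [5] still needs a bias computation, a separate tail estimate for heavy symbols, and McDiarmid's inequality.

Mean-squared-error bounds are also known; see Painsky [7] and the stability approach of Feldman, Kale, Raman, Talwar and Ambuj Tewari [8]. For fixed $k$ these bounds have order $1/n$. They are not summable, so they do not by themselves give almost sure convergence.

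**What is new.** The main contribution is the proof in Section 3, which uses none of the five ingredients above. It never computes $\mathbb E\xi_k^n$ or $\mathbb E\zeta_k^n$, and it invokes no concentration inequality. For fixed $k$, one counting observation handles heavy symbols, light symbols and the continuous part together. The passage to $\ell^1$ is a pigeonhole bound. The proof does not recover the finer fixed-$k$ rates of [5, 6].

Section 4, which is not needed for Theorem 1, extends the theorem to the optimal scale $o(1/\sqrt n)$. I am not aware of an earlier statement of that extension.

**Credit for the ideas.** The leave-one-out reading of Good–Turing is classical [9]. Devroye and T. J. Wagner [10] analyzed leave-one-out and hold-out estimates for local classification rules, using the insensitivity of such rules to deletions. Our proof is in that spirit. Bounding an average over sample splits by convexity goes back to Hoeffding [11], and was used for cross-validation by Blum, Kalai and Langford [12]. Skorski [13] recently obtained mean-squared bounds for a block hold-out estimator of Markovian missing mass. His overlap bound is analogous to the case $k=0$ of part (a) of our Step 2. The fourth-moment argument is Cantelli's proof of the strong law of large numbers.

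## 3. Proof of Theorem 1

Fix $k\ge0$. Let $n\ge2$ and $m=\lceil n^{2/3}\rceil$. For a set of positions $T\subseteq\{1,\dots,n\}$, let

$$
A_T=\{x:\ x\text{ occurs exactly }k\text{ times at positions outside }T\}.
$$

We have $X_i\in A_{\{i\}}$ exactly when the symbol $X_i$ occurs $k+1$ times in the whole sample. Hence

$$
\xi^n_k=P_n(A_\varnothing),\qquad
\zeta^n_k=\frac1n\sum_{i=1}^n\mathbf 1\{X_i\in A_{\{i\}}\}. \tag{2}
$$

For $|T|=m$, define the *hold-out error*

$$
H_T=\frac1m\sum_{i\in T}\bigl(\mathbf 1\{X_i\in A_T\}-P_n(A_T)\bigr).
$$

Let $\bar H_n$ be the average of $H_T$ over all sets $T$ of size $m$.

### Step 1. $\bar H_n\to0$ almost surely.

Fix $T$ and condition on the observations outside $T$. This fixes $A_T$, so the $m$ summands of $H_T$ are independent, centered, and at most $1$ in absolute value. When the fourth power of their sum is expanded, at most $3m^2$ terms have nonzero mean, because the four indices must pair up. Thus $\mathbb EH_T^4\le 3/m^2$.

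By convexity of $t\mapsto t^4$, also $\mathbb E\bar H_n^4\le 3/m^2\le3n^{-4/3}$. So $\sum_n\bar H_n^4$ has finite expectation, and its terms tend to $0$ almost surely.

### Step 2. For every sample, $|\zeta^n_k-\xi^n_k-\bar H_n|\le 2(k+1)m/n$.

Fix the sample. Choose $T$ uniformly among the sets of size $m$, choose $I$ uniformly in $T$, and independently draw $Y\sim P_n$. Write $\mathbb P^*$ for probability over these choices. Since $I$ is uniform on $\{1,\dots,n\}$, identity (2) and the definition of $\bar H_n$ read

$$
\begin{aligned}
\zeta^n_k-\xi^n_k&=\mathbb P^*(X_I\in A_{\{I\}})-\mathbb P^*(Y\in A_\varnothing),\\
\bar H_n&=\mathbb P^*(X_I\in A_T)-\mathbb P^*(Y\in A_T).
\end{aligned}
$$

We compare the two lines using the following observation.

> Let $J$ be a set of positions. Mark its first $k+1$ elements, or all of them if it has fewer. If $T$ contains no marked element, then $|J\setminus T|=k$ if and only if $|J|=k$.

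Indeed, either $J\setminus T=J$, or both sets have more than $k$ elements.

**(a)** Given $Y=x$, take $J=\{j:X_j=x\}$. Each marked position lies in $T$ with probability $m/n$. So the events $Y\in A_\varnothing$ and $Y\in A_T$ disagree with probability at most $(k+1)m/n$.

**(b)** Given $I=i$, take $J=\{j\ne i:X_j=X_i\}$. Each marked position lies in $T$ with probability $\frac{m-1}{n-1}\le \frac mn$. So the events $X_I\in A_{\{I\}}$ and $X_I\in A_T$ disagree with probability at most $(k+1)m/n$.

Adding the two bounds proves Step 2. Since $m/n\to0$, Steps 1 and 2 show that, almost surely,

$$
\zeta_k^n-\xi_k^n\to0\quad\text{for every }k. \tag{3}
$$

### Step 3. Summing over $k$.

Let $K\ge1$ be an integer and let $M>0$. At most $n/K$ symbols occur $K$ or more times. Those among them with probability at most $M/n$ have total probability at most $M/K$. So, for every sample,

$$
\sum_{k\ge K}\xi^n_k\le \frac MK+P_n\{p_n>M/n\}.
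$$

Because $\xi^n$ and $\zeta^n$ are probability vectors,

$$
\frac{D_n}2=\sum_k(\xi^n_k-\zeta^n_k)^+
\le\sum_{k<K}(\xi^n_k-\zeta^n_k)^++\frac MK+P_n\{p_n>M/n\}. \tag{4}
$$

Let $n\to\infty$, then $K\to\infty$, then $M\to\infty$. By (3) and (1), $\limsup_n D_n=0$ almost surely. ∎

## 4. Complements

### 4.1 The optimal scale

**Theorem 2.**

1. *If $\sqrt n\,p_n(X_1)\to0$ in probability, then $D_n\to0$ almost surely.*
2. *For every $n\ge225$ there is a law $P_n$ with $\max_xp_n(x)\le6/\sqrt n$ and $\mathbb ED_n\ge1/2$.*

Since $D_n\le2$, part 2 shows that $o(1/\sqrt n)$ cannot be replaced by $O(1/\sqrt n)$, even for convergence in probability.

*Proof of part 1.* Let $1\le m\le n$, $K\ge1$ and $S\subseteq\{0,\dots,K-1\}$. Redefine $A_T$ as the set of symbols whose count outside $T$ belongs to $S$, and define $H_T$ and $\bar H_n$ as before. Step 2, now marking the first $K$ positions, gives

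$$
\sum_{k\in S}(\xi^n_k-\zeta^n_k)\le-\bar H_n+\frac{2Km}n .
$$

In Step 1, replace the fourth power by an exponential. Hoeffding's lemma [11] says that a centered Bernoulli variable $W$ satisfies $\mathbb Ee^{sW}\le e^{s^2/8}$ for all real $s$. Conditioning and convexity therefore give $\mathbb Ee^{-s\bar H_n}\le e^{s^2/(8m)}$. For $t>0$, Markov's inequality with $s=4mt$ yields $\mathbb P(-\bar H_n>t)\le e^{-2mt^2}$.

Take a union bound over the $2^K$ sets $S$ and apply (4). For every law $P_n$,

$$
\mathbb P\left(\frac{D_n}2>t+\frac{2Km}n+\frac MK+P_n\{p_n>M/n\}\right)\le2^Ke^{-2mt^2}. \tag{5}
$$

Given $\varepsilon>0$, choose

$$
t=\varepsilon,\qquad m=\lceil\sqrt n\rceil,\qquad K=\lceil\varepsilon^2\sqrt n\rceil,\qquad M=\varepsilon^3\sqrt n .
$$

The right side of (5) is at most $2e^{-\varepsilon^2\sqrt n}$, which is summable. Also $2Km/n\to2\varepsilon^2$ and $M/K\le\varepsilon$, while $P_n\{p_n>M/n\}\to0$ by hypothesis. The Borel–Cantelli lemma gives $\limsup_n D_n\le4\varepsilon+4\varepsilon^2$ almost surely. Let $\varepsilon\to0$ along a sequence. ∎

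*Proof of part 2.* Let $r=\lfloor\sqrt n/3\rfloor\ge5$ and $h=2/(r(r+1))$. Put $p_n(j)=jh$ for $j=1,\dots,r$. The largest probability is $2/(r+1)\le\min\{1/3,\,6/\sqrt n\}$.

Call a symbol $x$ *missed* if no symbol has count $N(x)+1$, that is, if $\zeta^n_{N(x)}=0$. By the equality in (4), $D_n/2$ is at least the total probability of the missed symbols. It suffices to show that each $x$ is missed with probability at least $1/4$.

Fix $x$, condition on $N(x)=k$, and put $\ell=n-k$ and $s=k+1$. If $s>\ell$, then $x$ is missed. So suppose $s\le\ell$, which implies $\ell\ge n/2$. For $j\ne x$, the count $N(j)$ is binomial with parameters $\ell$ and $jh'$, where $h'=h/(1-p_n(x))\ge h$ and $jh'\le1/2$.

The function $b_s(q)=\binom\ell sq^s(1-q)^{\ell-s}$ is unimodal on $[0,1]$, with integral $1/(\ell+1)$. It is at most $1/2$ on $[0,1/2]$. This is clear for $s=\ell$, and for $1\le s<\ell$ it follows from

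$$
1-b_s\ \ge\ b_{s-1}+b_{s+1}\ \ge\ 2\sqrt{b_{s-1}b_{s+1}}
=2b_s\sqrt{\frac s{s+1}\cdot\frac{\ell-s}{\ell-s+1}}\ \ge\ b_s .
$$

The sum of a nonnegative unimodal function over a grid of spacing $h'$ is at most its largest term plus $1/h'$ times the integral. Hence the conditional probability that $x$ is not missed is at most

$$
\sum_{j\ne x}b_s(jh')\le\frac12+\frac1{h'(\ell+1)}
\le\frac12+\frac{r(r+1)}n\le\frac12+\frac29<\frac34 .\qquad∎
$$

### 4.2 The Poisson limit

Under the hypothesis of Theorem 1, [1] also identifies the common limit of $\xi^n$ and $\zeta^n$ as

$$
\lambda_k=\int \frac{e^{-y}y^k}{k!}\,dQ(y).
$$

Our proof does not need this limit. Given Theorem 1, it follows from the easier half of the argument in [1], which we recall for completeness.

By (2), $\mathbb E\zeta_k^n=\mathbb E f_n(np_n(X_1))$, where

$$
f_n(y)=\binom{n-1}k\Bigl(\frac yn\Bigr)^k\Bigl(1-\frac yn\Bigr)^{n-1-k},\qquad 0\le y\le n .
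$$

These functions take values in $[0,1]$ and converge uniformly on bounded sets to $e^{-y}y^k/k!$. Thus $\mathbb E\zeta_k^n\to\lambda_k$.

McDiarmid's inequality [14] states that if a function $F$ of $n$ independent variables changes by at most $c$ when any one variable changes, then $\mathbb P(|F-\mathbb EF|\ge t)\le2e^{-2t^2/(nc^2)}$. It applies to $\zeta^n_k$ with $c=2(k+1)/n$, so $\zeta_k^n\to\lambda_k$ almost surely. By dominated convergence,

$$
\|\zeta^n-\lambda\|_1=2\sum_k(\lambda_k-\zeta_k^n)^+\to0\quad\text{almost surely}.
$$

Theorem 1 then gives $\|\xi^n-\lambda\|_1\to0$ almost surely.
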